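\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Hy}{\mathbf{H}}
\newcommand{\Nil}{\mathfrak{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\te}{\theta}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Peripheral retractions and cusps]{Peripheral retractions and cusps of arithmetic hyperbolic manifolds of small volume}
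\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McReynolds determined which almost flat manifolds $M$ are cusp cross-sections of arithmetic complex hyperbolic orbifolds. The volume of such an orbifold is at least a constant times a topological invariant $\deg M$. We give a necessary and sufficient condition for a family of cross-sections to be realized with volume $O(\deg M)$. When it holds, the realizations can be taken to be manifolds with a bounded number of cusps. It holds, for example, for the family of all Heisenberg nilmanifolds of a given dimension.

The main tool is an equivariant virtual retraction onto a cusp group modulo its center, under which every other cusp group has an image of finite index.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Farrell and Zdravkovska \cite{FZ} asked whether every flat or almost flat manifold is the cross-section of the only cusp of a finite volume hyperbolic or negatively curved manifold. For locally symmetric metrics there are obstructions \cite{LR00,Kam}, and in high dimensions no arithmetic example has just one cusp \cite{StEnds}. If further cusps are allowed, then every flat manifold occurs \cite{LR02}.

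In the complex case, McReynolds \cite[Theorem 5.4]{McR04} classified the closed almost flat manifolds modelled on the Heisenberg group $\Nil_{2n+1}$ that are cusp cross-sections of arithmetic complex hyperbolic $(n+1)$--orbifolds. We call these manifolds \emph{admissible}. He later replaced orbifolds by manifolds \cite{McR09}. There are infinitely many admissible manifolds in each dimension, and these theorems bound neither the volume nor the number of cusps of the spaces they produce. We obtain the best possible order of growth for both, under a hypothesis that we show to be necessary for the volume bound.

Two invariants are needed. Let $M$ be modelled on $\Nil_{2n+1}$, let $L$ be the Fitting subgroup of $\pi_1(M)$, and let $Z\cong\Z$ be the center of $L$. The commutator is a symplectic form $\om$ on $A=L/Z\cong\Z^{2n}$, and the holonomy group $\te$ acts on $A$ preserving $\om$ up to sign. The \emph{degree} $\deg M$ is the absolute value of the Pfaffian of $\om$. For a circle bundle over the $2$--torus it is the absolute Euler number. The \emph{rational type} of $M$ is the isomorphism class of $(A\otimes\Q,\pm\om,\te)$.

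Every complex hyperbolic orbifold with $M$ as a cusp cross-section, arithmetic or not, has volume at least $c_n\deg M$, where $c_n>0$ (\cite{Parker,Hwang}; see \S\ref{S:horo}). Our main theorem decides when arithmetic examples attain this bound up to a constant.

\begin{thm}[Optimal cusp realization theorem]\label{T:main}
Let $n\geq1$ and let $\mathcal F$ be a family of admissible manifolds modelled on $\Nil_{2n+1}$. The following are equivalent.
\begin{itemize}
\item[\rm(a)] The members of $\mathcal F$ have finitely many rational types.
\item[\rm(b)] For some $C$, every $M\in\mathcal F$ is diffeomorphic to a cusp cross-section of an arithmetic complex hyperbolic $(n+1)$--manifold with at most $C$ cusps and volume at most $C\deg M$.
\item[\rm(c)] For some $C$, every $M\in\mathcal F$ is diffeomorphic to a cusp cross-section of an arithmetic complex hyperbolic $(n+1)$--orbifold of volume at most $C\deg M$.
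\end{itemize}
\end{thm}

As in \cite{McR04}, lattices may contain antiholomorphic isometries. Those constructed for (b) contain none when $\te$ preserves $\om$.

\begin{cor}\label{C:nil}
For each $n\geq 1$ there is a constant $C_n$ with the following property. Let $M$ be a nilmanifold modelled on $\Nil_{2n+1}$, or more generally an almost flat manifold with this model whose holonomy is an elementary abelian $2$--group. Then $M$ is a cusp cross-section of an arithmetic complex hyperbolic manifold with at most $C_n$ cusps and volume at most $C_n\deg M$.
\end{cor}

For these $M$, the least volume of any complex hyperbolic manifold with a cusp of type $M$ is therefore $\deg M$, up to constants depending only on $n$. One would like a single constant $C_n$ that serves for all admissible manifolds. We show in \S\ref{S:ex} that there is no such constant, for any $n$.

The method also improves the real case of the classification. There only finitely many topological types exist in each dimension, and it is the metric that varies.

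\begin{thm}\label{T:real}
For every closed flat $n$--manifold $M$ there is a constant $C$ such that the cusp cross-sections of arithmetic real hyperbolic $(n+1)$--manifolds with at most $C$ cusps give a dense set of similarity classes of flat metrics on $M$.
\end{thm}

Both constructions rest on Theorem \ref{T:ret}, which takes the place of subgroup separability in \cite{McR04}. One consequence is a sharp quantitative form of \cite[Theorem 1.3]{McR04} for subgroups that contain a fixed vertical translation.

\begin{thm}[Linear separability theorem]\label{T:sep}
Let $P$ be a maximal peripheral subgroup of an arithmetic lattice $\La<\Isom(\Hy_\C^{n+1})$, and let $z\in P$ be a nontrivial vertical translation. There is a constant $C$ such that every finite index subgroup $\Ga<P$ containing $z$ equals $P\cap\La'$ for some $\La'<\La$ with $[\La:\La']\leq C[P:\Ga]$.
\end{thm}

\subsection{Earlier work}

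Stover \cite{StGrowth} used abelian covers of Hirzebruch's surface to make the volume grow while the number of cusps stays bounded, and \S\ref{S:suff} uses the same mechanism. Deraux and Stover \cite{DS} realized the nil $3$--manifolds with trivial holonomy and Euler number an odd multiple of $12$ in one-cusped surfaces. Paupert and Sell \cite{PS} found the arithmetic commensurability classes in which each nil $3$--manifold occurs. Without the bound on the number of cusps, Theorem \ref{T:real} is in \cite{McR07,McR09}.

The closed $1$--forms of \S\ref{S:ret} go back to Kazhdan \cite{Kaz}, Shimura \cite{Shi} and Borel--Wallach \cite{BW}. The virtual injectivity of the first homology of a cusp was singled out by Eyssidieux \cite{Eys} in his study of Albanese maps; see also \cite{LIP,Sar}. For virtual retractions in the real case, see \cite{BHW}. What Theorem \ref{T:ret} adds is a single map of the smallest possible rank that is equivariant for a prescribed holonomy group and nondegenerate at all cusps. Proposition \ref{P:finite} is in the spirit of the theorem of Fr\k{a}czyk, Hurtado and Raimbault \cite{FHR} on thin parts of arithmetic spaces. We prove it directly.

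Section 2 fixes notation. Section 3 proves the retraction theorem and Theorem \ref{T:sep}. The two directions of Theorem \ref{T:main} occupy Sections 4 and 5, and Section 6 gives examples.

\section{Preliminary material}

\subsection{Almost crystallographic groups of a given type}

An \emph{AC-group} is a discrete cocompact subgroup of $\Nil_{2n+1}\rtimes D$, where $D$ is a compact group of automorphisms. An \emph{AB-group} is a torsion free AC-group. Isomorphic AB-groups give diffeomorphic manifolds \cite{Dek}. The degree and the rational type are defined for AC-groups as above.

Fix a rational type $(W,\om,\te)$ and write $g^*\om=\eps(g)\om$ for $g\in\te$. Let $N$ be the group $W\times\Q$ with
\[ (w,t)(w',t')=\bigl(w+w',\,t+t'+\tfrac12\om(w,w')\bigr),\qquad g(w,t)=(gw,\eps(g)t). \]

\begin{lemma}\label{L:univ}
There are a lattice $B\subset W$ and a rational number $b>0$ such that every AC-group of this type is isomorphic to a subgroup $\Ga<N\rtimes\te$ with the following properties: $\Ga$ maps onto $\te$, it meets $0\times\Q$ in $0\times\Z$, and all its elements $(w,t)g$ have $w\in B$ and $t\in b\Z$.
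\end{lemma}

\begin{proof}
The rational Mal'cev completion of the Fitting subgroup $L$ is $N$, with $Z=0\times\Z$. The resulting extension of $\te$ by $N$ splits, because $N$ is nilpotent and uniquely divisible (see \cite[Chapter 3]{Dek}). Choosing a $\te$--invariant complement to the center in the Lie algebra gives an embedding with the first two properties. Let $A\subset W$ be the projection of $L$.

Write $A^*$ for the $\om$--dual of $A$. Fix a $\te$--invariant lattice $A_1$ with $A_1\subset A_1^*$, and set $A'=A+(A_1\cap A^*)$. Then $A'$ is $\te$--invariant, and $(A')^*=A+(A_1^*\cap A^*)$ contains $A'$ with index at most $[A_1^*:A_1]$. There are finitely many integral symplectic lattices of given rank and bounded discriminant, and an arithmetic group has finitely many conjugacy classes of finite subgroups \cite[Chapter 4]{PR}. So there are finitely many possible $A'$ up to symplectic maps normalizing $\te$. Applying such a map, we may assume that $A$ lies in a lattice $B_0$ independent of $\Ga$.

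Let $k=|\te|$. The coordinate $w$ defines a cocycle $\te\to W/A$, and $k$ times this cocycle is a coboundary. After conjugating by an element of $N$, every element of $\Ga$ has $w\in k^{-1}A$.

Put $a=1/(2k^2)$. The coordinate $t$ now defines a cocycle $\Ga\to\Q/a\Z$, whose restriction to $L$ gives a $\te$--equivariant homomorphism $A\to\Q/a\Z$. Lift this homomorphism to $\Q$ and average over $\te$. The result is $\om(\,\cdot\,,x)$ for a $\te$--fixed $x\in W$, and it agrees with $t$ on $L$ modulo $(a/k)\Z$. Conjugation by $(x,0)$ replaces $t$ by $t-\om(w,x)$. After this, $t$ descends to a cocycle $\te\to\Q/(a/k)\Z$. A last conjugation, by a central element of $N$, gives $t\in(a/k^2)\Z$. Take $B=k^{-1}B_0$ and $b=a/k^2$.
\end{proof}

\subsection{Hermitian types and arithmetic lattices}\label{S:model}

Call a rational type \emph{Hermitian} if $W$ can be made a vector space over an imaginary quadratic field $K=\Q(\sqrt{-d})$, with a positive definite Hermitian form $h$, so that $\om=\operatorname{Im}h/\sqrt d$ and $\te$ acts by linear and antilinear isometries. By \cite[Theorem 5.4(b)]{McR04}, the group of an admissible manifold is an arithmetic subgroup of a unitary affine group over such a field. Hence admissible manifolds have Hermitian type.

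Given a Hermitian type, let $V=Kv_\infty\oplus W\oplus Kv_0$, where $v_\infty$ and $v_0$ are null, orthogonal to $W$, and satisfy $h(v_\infty,v_0)=1$. Extend $\om$ to $V$ by the same formula, and let $\te$ act semilinearly on $V$ fixing $v_\infty$ and $v_0$. The space $\Hy_\C^{n+1}$ consists of the negative lines in $V_\R$. Let $U$ be the unitary group of $V$, viewed as a $\Q$--group. We embed $N$ in $U(\Q)$, equivariantly for $\te$, by $(w,t)\mapsto T(w,t)$, where $T(w,t)$ fixes $v_\infty$ and sends
\[ x\mapsto x-h(x,w)v_\infty\quad(x\in W),\qquad v_0\mapsto v_0+w+\bigl(2t\sqrt{-d}-\tfrac12h(w,w)\bigr)v_\infty. \]
Conjugates of the $T(0,t)$ are called \emph{vertical translations}.

Fix a $\te$--invariant $\mathcal O_K$--lattice in $W$ and add $\mathcal O_Kv_\infty\oplus\mathcal O_Kv_0$ to it. Let $\La(q)<U(\Q)$ be the corresponding principal congruence subgroup of level $q$. For $q\geq3$ this group is torsion free, its peripheral subgroups are unipotent, and $\La(q)\rtimes\te$ contains no nontrivial scalar. Thus $\La(q)\rtimes\te$ is an arithmetic lattice in $\Isom(\Hy_\C^{n+1})$. Its cusps are the null lines of $V$, and $U(\Q)$ is transitive on these by Witt's theorem. Every noncocompact arithmetic lattice is, up to conjugacy, commensurable with some $\La(q)$ \cite[Theorem 5.1]{McR04}.

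\subsection{Horoballs}\label{S:horo}

Let $\mu$ be a Margulis constant for $\Hy_\C^{n+1}$. A vertical translation $z\neq1$ moves points less than $\mu$ exactly on an open horoball $B(z)$. Let $\Ga$ be a maximal peripheral subgroup of any lattice $\La$, and let $z$ generate the center of its Fitting subgroup $L$. By the Margulis lemma, distinct $\La$--translates of $B(z)$ are disjoint.

Conjugate so that $z^{\pm1}$ is a fixed vertical translation. The covolume of $L$ in $\Nil_{2n+1}$ is then a constant times $\deg\Ga$, so
\begin{equation}\label{E:horo}
\vol(B(z)/\Ga)=c_n'\deg\Ga/|\te|
\end{equation}
for some $c_n'>0$. As $\te<\GL(2n;\Z)$, its order is bounded in terms of $n$. This proves the lower bound quoted in the introduction. We call $\vol(B(z)/\Ga)/\vol(\Hy_\C^{n+1}/\La)$ the \emph{density} of the cusp. It is at most $1$.

\subsection{The Weil representation}\label{S:weil}

Let $\A=\R\times\A_f$ be the adeles of $\Q$, and let $\psi$ be a nontrivial character of $\A/\Q$. A subscript $f$ on a rational vector space denotes tensor product with $\A_f$. Write $W=Y\oplus Y'$ with $Y$ and $Y'$ Lagrangian over $\Q$.

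Let $\cS=\cS_\infty\otimes\cS_f$ and $\cS'=\cS'_\infty\otimes\cS'_f$ be the Schwartz--Bruhat spaces of $(Kv_0\oplus Y)_\A$ and of $Y_\A$. Let $\Theta$ and $\Theta'$ be summation over rational points, and let $r\colon\cS\to\cS'$ be restriction. The spaces carry the Schr\"odinger representations $\rho$ of $V_\A$ and $W_\A$, which satisfy $\rho(x)\rho(y)=\psi(\om(x,y)/2)\rho(x+y)$. We use the following standard facts. In (W1) and (W3), the identities involving $r$ and $T$ hold separately at the real and finite places.
\begin{itemize}
\item[(W1)] We have $\Theta'\rho(w)=\Theta'$ for $w\in W$, and $\Theta'(\rho(w)\Psi)$ is continuous in $w\in W_\A$. Also $r\rho(av_\infty+w)=\rho(w)r$ for $a\in K_\A$ and $w\in W_\A$.
\item[(W2)] The group $U(\R)$ acts smoothly on $\cS_\infty$, and $U(\A_f)$ acts on $\cS_f$ with open stabilizers. These actions satisfy $g\rho(x)g^{-1}=\rho(gx)$, and $U(\Q)$ preserves $\Theta$.
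\item[(W3)] We have $rT(w,t)=r$, and $T(0,t)$ multiplies $\Psi(av_0+y)$ by $\psi(cta\bar a)$ for a constant $c\in\Q^\times$.
\item[(W4)] Let $o=\C(v_0-v_\infty)$. The stabilizer of $o$ in $U(\R)$ acts on $\cS_\infty$ with irreducible constituents $\Sym^i(o^\perp)\otimes\bar o^{\,\otimes(j+1)}$ for $i,j\geq0$. The constituent $(i,j)=(1,0)$ is a copy of the tangent space $\Hom(o,o^\perp)$. For $w\in W_\R$, the tangent vector $X_w\colon v_0-v_\infty\mapsto w$ corresponds to $G\otimes f_w$. Here $G$ is a Gaussian on $(Kv_0)_\R$ with $G(0)=1$, and $w\mapsto f_w\in\cS'_\infty$ is injective and complex linear.
\end{itemize}
For (W1)--(W3) see \cite{Weil}, together with the splitting of the metaplectic cover over $U$ \cite[\S3.1]{GR}, \cite{Kud}. Fact (W4) is read off from the Fock model \cite[Chapter VIII]{BW}, after two normalizations. We replace $\psi$ by $\bar\psi$ if necessary. The constituents are then as stated up to an integral power of $\det$, which we remove by twisting with $\chi\circ\det$ for a character $\chi$ of $U(1)(\A)/U(1)(\Q)$. Such a $\chi$ exists because $U(1)(\R)$ embeds in this compact abelian group.

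\section{The peripheral retraction theorem}\label{S:ret}

In this section we prove the following, in the notation of \S\ref{S:model}.

\begin{thm}[Peripheral retraction theorem]\label{T:ret}
Let $\te$ be a finite group of linear and antilinear isometries of $(W,h)$. There are $q\geq3$ and a homomorphism $\pi\colon\La(q)\to W$ such that:
\begin{itemize}
\item[\rm(a)] $\pi(g\gamma g^{-1})=g\pi(\gamma)$ for all $g\in\te$;
\item[\rm(b)] $\pi(T(w,t))=w$ whenever $T(w,t)\in\La(q)$;
\item[\rm(c)] every maximal peripheral subgroup of $\La(q)$ maps onto a finite index subgroup of $\pi(\La(q))$.
\end{itemize}
\end{thm}

\subsection{The proof of Theorem \ref{T:ret}}

We construct $\pi$ from the periods of theta series and average over $\te$. The danger is that the average cancels at some cusp. We exclude this by showing that distinct cusps impose independent conditions, and that an element of $\te$ fixing a cusp acts there as it does at $v_\infty$. Raising the level creates new cusps, so we prove both statements adelically and finish by compactness.

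For $\vp\in\cS_f$ define a complex linear form on $W_\R$ by
\[ \ell_\vp(w)=\Theta'(f_w\otimes r\vp). \]
Let $R<U(\A_f)$ be the group of elements that preserve $K_fv_\infty$ and induce on $v_\infty^\perp/K_fv_\infty=W_f$ an element of the rational unitary group $U(W)$. We regard $U(W)$ as a subgroup of $U(\Q)$ fixing $v_\infty$ and $v_0$. Let $\te^+$ be the subgroup of linear elements of $\te$.

\begin{lemma}\label{L:period}
For each $\vp\in\cS_f$ there is a homomorphism $p_\vp$ from the stabilizer of $\vp$ in $U(\Q)$ to $\C$, depending linearly on $\vp$, such that
\[ p_\vp(k\gamma k^{-1})=p_{k^{-1}\vp}(\gamma)\quad(k\in U(\Q)),\qquad p_\vp(T(w,t))=\ell_\vp(w). \]
\end{lemma}

\begin{lemma}\label{L:indep}
If $k_1,\dots,k_s\in U(\A_f)$ give distinct cosets $k_iR$, then $\vp\mapsto(\ell_{k_i^{-1}\vp})_i$ maps $\cS_f$ onto $\Hom_\C(W_\R,\C)^s$.
\end{lemma}

\begin{lemma}\label{L:torsion}
Let $g\in\te^+$ and $k\in U(\A_f)$, and suppose that $k^{-1}gk$ lies in $R$ and induces $m\in U(W)$. Then $k^{-1}gk\in N(\A_f)m$ and $\tr(m|W)=\tr(g|W)$.
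\end{lemma}

We first deduce the theorem from these lemmas.

\begin{proof}[Proof of Theorem \ref{T:ret}]
Extend $p$ and $\ell$ linearly to $\Phi\in\cS_f\otimes_\C W_\R$, so that $p_\Phi$ takes values in $W_\R$ and $\ell_\Phi$ is a complex linear endomorphism of $W_\R$. Unless we say otherwise, $U(\A_f)$ acts on the first tensor factor. By (W3) and Lemma \ref{L:period},
\begin{equation}\label{E:levi}
\ell_{(xm)^{-1}\Phi}=\ell_\Phi\circ m\qquad(x\in N(\A_f),\ m\in U(W)).
\end{equation}

\medskip\noindent\textbf{Step 1.} \emph{For each $k\in U(\A_f)$ there is a $\Phi$, fixed by $g\otimes g$ for all $g\in\te^+$, such that $\ell_{k^{-1}\Phi}$ is invertible.}

Let $\te_0=\te^+\cap kRk^{-1}$, and let $m(g)\in U(W)$ be induced by $k^{-1}gk$ for $g\in\te_0$. By Lemma \ref{L:torsion}, the representations $g\mapsto m(g)$ and $g\mapsto g$ of $\te_0$ on $W_\R$ have the same character. So there is an invertible complex linear $S$ with $Sm(g)=gS$.

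Let $g_1=1,g_2,\dots,g_s$ represent $\te^+/\te_0$. Lemma \ref{L:indep} gives $\alpha\in\cS_f\otimes W_\R$ such that $\ell_{(g_ik)^{-1}\alpha}$ is $S$ for $i=1$ and $0$ for $i>1$. Put $\Phi=\sum_{g\in\te^+}(g^{-1}\otimes g^{-1})\alpha$. By Lemma \ref{L:torsion} and \eqref{E:levi},
\[ \ell_{k^{-1}\Phi}=\sum_{g\in\te^+}g^{-1}\circ\ell_{(gk)^{-1}\alpha}=\sum_{g\in\te_0}g^{-1}Sm(g)=|\te_0|\,S. \]

\medskip\noindent\textbf{Step 2.} \emph{The choice of level.}

Since $\La(1)$ has finitely many orbits of cusps, there is a compact set $\mathcal K\subset U(\A_f)$ such that every null line of $V$ is spanned by $kv_\infty$ for some $k\in\mathcal K\cap U(\Q)$. For fixed $\Phi$, the map $k\mapsto\ell_{k^{-1}\Phi}$ is locally constant. Hence finitely many of the $\Phi$ from Step 1 serve for all $k\in\mathcal K$. Choose $q\geq3$ so that $\La(q)$ fixes them all.

For a homomorphism $\pi\colon\La(q)\to W_\R$ and $k\in U(\Q)$, there is a unique real linear endomorphism $\pi_k$ of $W_\R$ with $\pi(kT(w,t)k^{-1})=\pi_k(w)$. Call $\pi$ \emph{nondegenerate} at the cusp $kv_\infty$ if $\pi_k$ is invertible. This says that the image of the cusp group spans $W_\R$ over $\R$, so it depends only on the $\La(q)$--orbit of the cusp. By Lemma \ref{L:period}, $(p_\Phi)_k=\ell_{k^{-1}\Phi}$, and $p_\Phi$ is $\te^+$--equivariant for each of our $\Phi$. So for each cusp some $\te^+$--equivariant $\pi$ is nondegenerate there and has all $\pi_k$ complex linear.

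\medskip\noindent\textbf{Step 3.} \emph{Antilinear elements.}

Suppose that $g_0\in\te\setminus\te^+$, and let $\pi$ be as in Step 2, nondegenerate at $kv_\infty$. Put $\pi^*(\gamma)=g_0^{-1}\pi(g_0\gamma g_0^{-1})$. Then $\lambda\pi+\bar\lambda\pi^*$ is $\te$--equivariant for every $\lambda\in\C$. The map $\pi^*_k=g_0^{-1}\pi_{g_0kg_0^{-1}}g_0$ is complex linear, so $\lambda\pi_k+\bar\lambda\pi_k^*$ is invertible for all but finitely many values of $\lambda/\bar\lambda$. Thus for each cusp some $\te$--equivariant homomorphism is nondegenerate there.

\medskip\noindent\textbf{Step 4.} \emph{Rationality.}

The $\te$--equivariant homomorphisms $\La(q)\to W_\R$ form a finite dimensional real vector space, in which those with values in $W$ are dense. By Steps 2 and 3, degeneracy at a given cusp is the vanishing of a nonzero polynomial on this space. There are finitely many orbits of cusps, so some equivariant $\pi\colon\La(q)\to W$ is nondegenerate at all of them. This gives (a) and (c). Now $\pi_1$ is a $\te$--equivariant $\Q$--linear automorphism of $W$, and $\pi_1^{-1}\circ\pi$ also satisfies (b).
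\end{proof}

It remains to prove the three lemmas.

\begin{proof}[Proof of Lemma \ref{L:period}]
The embedding of the tangent space in (W4) extends to a $U(\R)$--equivariant $1$--form $\xi$ on $\Hy_\C^{n+1}$ with values in $\cS_\infty$. The exterior square of the complexified tangent space at $o$ is the sum of $\bigwedge^2(o^\perp)\otimes\bar o^{\,\otimes2}$ and of constituents on which the unitary group of $o$ has weight $0$ or $2$. None of these occurs in (W4). Therefore $d\xi=0$.

The form $\eta_\vp=\Theta(\xi\otimes\vp)$ is closed, and $k^*\eta_\vp=\eta_{k^{-1}\vp}$ for $k\in U(\Q)$ by (W2). Define $p_\vp(\gamma)=\int_o^{\gamma o}\eta_\vp$ for $\gamma$ fixing $\vp$. The integral does not depend on the base point. So $p_\vp$ is a homomorphism and satisfies the first formula.

Let $N_\vp$ be the stabilizer of $\vp$ in $N$, and pull $\eta_\vp$ back by $x\mapsto xo$ to the quotient of $N(\R)$ by a lattice contained in $N_\vp$. By Nomizu's theorem \cite{Nom}, the result is an exact form plus a closed left invariant form. The latter is a linear form $\lambda(w)$, and $p_\vp(T(w,t))=\lambda(w)$. Left invariant vector fields preserve volume, so $\lambda(w)$ is the mean over $x$ of
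\[ \eta_\vp(x_*X_w)=\Theta\bigl(x(G\otimes f_w)\otimes\vp\bigr). \]
By (W3), averaging over the center removes the terms of this sum with $a\neq0$. The remaining terms add up to $\Theta'(f_w\otimes r\vp)$ for every $x$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:indep}]
For $F\in\cS_\infty'$ put $\lambda_i(F,\vp)=\Theta'(F\otimes rk_i^{-1}\vp)$. Call $(F_1,\dots,F_s)$ a \emph{relation} if $\sum_i\lambda_i(F_i,\vp)=0$ for all $\vp$. If the lemma fails, there is a nonzero relation $(f_{w_1},\dots,f_{w_s})$. Take a nonzero relation with the fewest nonzero terms, and discard the indices with $F_i=0$. We have $s\geq2$, because $r$ is onto, and because $\Theta'(F\otimes\vp')=0$ for all $\vp'\in\cS_f'$ forces $F$ to vanish at all rational points.

Let $E_i=k_i(K_fv_\infty)$, and let $\kappa_i\colon E_i^\perp\to W_f$ be the surjection induced by $k_i^{-1}$. By (W1) and (W2),
\begin{equation}\label{E:shift}
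\lambda_i(F,\rho(x)\vp)=\Theta'\bigl(F\otimes\rho(\kappa_ix)rk_i^{-1}\vp\bigr)\qquad(x\in E_i^\perp).
\end{equation}
Suppose that $x_j\in E_i^\perp$ and that $\kappa_ix_j$ converges in the compact group $W_\A/W$ to the class of $u\in W_\R$. Write $\kappa_ix_j=y_j+u_j$ with $y_j\in W$ and $u_j\to u$ in $W_\A$. Then $\rho(\kappa_ix_j)$ is a unit scalar times $\rho(y_j)\rho(u_j)$. By (W1), along a subsequence,
\begin{equation}\label{E:limit}
\lambda_i(F,\rho(x_j)\vp)\longrightarrow c_i\,\lambda_i(\rho(u)F,\vp),
\end{equation}
where $|c_i|=1$ and $c_i$ does not depend on $F$ or $\vp$.

We claim that all the $E_i$ are equal. If not, say $E_1\neq E_2$, there are a prime $p$ and $x\in V\otimes\Q_p$ orthogonal to $E_1$ but not to $E_2$. Let $I$ be the set of $i$ with $x\in E_i^\perp$. By compactness there are $a_j\in\Q_p$ with $|a_j|_p\to\infty$ and $a_j\kappa_ix\to0$ in $W_\A/W$ for all $i\in I$: take differences along a suitable subsequence of $p^{-j}$.

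For $i\notin I$, choose $y\in E_i\cap(V\otimes\Q_p)$ with $\om(y,x)\neq0$ and so small that $\rho(\Z_py)$ fixes $\vp$. For large $j$, the group $\rho(\Z_py)$ acts on $\rho(a_jx)\vp$ by a nontrivial character. It preserves $\lambda_i(F_i,\cdot)$ by \eqref{E:shift}, so $\lambda_i(F_i,\rho(a_jx)\vp)=0$. Now apply the relation to $\rho(a_jx)\vp$ and use \eqref{E:limit}. We obtain the relation $(c_iF_i)_{i\in I}$, which is nonzero and has fewer terms. This proves the claim. Write $E=E_i$.

Let $\kappa=(\kappa_1,\dots,\kappa_s)$, and let $H\subset W^s$ be the smallest $\Q$--subspace with $\kappa(E^\perp)\subset H_f$. A character of $H_\A/H$ has the form $\psi\circ l$, where $l$ is a rational linear form on $H$. If it is trivial on the $\A_f$--module $\kappa(E^\perp)$, then $l$ vanishes on that module, and so $l=0$. Hence $\kappa(E^\perp)$ is dense in $H_\A/H$.

By \eqref{E:limit}, each $u\in H_\R$ therefore gives a relation $(c_i\rho(u_i)F_i)_i$. Suppose that $u_1=0$. Subtracting $c_1(F_i)_i$ leaves a relation with fewer terms, which must be zero. So $F_i$ is an eigenvector of $\rho(u_i)$ for each $i$. This forces $u_i=0$, since otherwise $|F_i|$ would be periodic or $F_i$ would be supported on a null set.

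Thus the first projection $H\to W$ is injective. It is surjective because $\kappa_1$ is. Hence $\kappa_2=m\kappa_1$ for a rational map $m$, which means that $k_2^{-1}k_1\in R$. This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:torsion}]
The element $k^{-1}gk$ acts on $v_\infty$ by some $a\in K_f^\times$, and on $V_f/v_\infty^\perp$ by $\bar a^{-1}$. The characteristic polynomials of $g$ on $V$ and of $m$ on $W$ lie in $K[X]$, so their quotient $(X-a)(X-\bar a^{-1})$ does too.

Take a prime $p\equiv-1\pmod{4d|\te|}$. It is inert in $K$. Since $a^{|\te|}=1$, the component of $a$ at $p$ satisfies $\bar a_p=a_p^p=a_p^{-1}$. The quotient polynomial therefore has a double root and equals $(X-\zeta)^2$ with $\zeta\in K$. It follows that $a=\bar a^{-1}=\zeta$ at every prime.

Let $g'\in U(\Q)$ act by $m$ on $W$ and by $\zeta$ on $Kv_\infty\oplus Kv_0$. Then $k^{-1}gk\in N(\A_f)g'$. Both elements have finite order, and $N(\A_f)$ is nilpotent and uniquely divisible, so they are conjugate under $N(\A_f)$. The fixed spaces of $g$ and $g'$ in $V$ are thus nondegenerate Hermitian spaces that are isometric at every finite prime. By Hilbert reciprocity their determinants have the same sign.

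The fixed space of $g$ contains $v_\infty$ and $v_0$, so it has exactly one negative direction and its determinant is negative. Hence the fixed space of $g'$ is not contained in the positive definite space $W$. So $\zeta=1$, and both assertions follow.
\end{proof}

\subsection{Linear separability}

\begin{proof}[Proof of Theorem \ref{T:sep}]
We may assume that $\La$ is commensurable with the groups $\La(q)$ and that $P$ fixes the line of $v_\infty$. Take $\pi$ from Theorem \ref{T:ret} with $\te$ trivial. Choose a normal subgroup $\La_0$ of finite index in $\La$ that is contained in $\La(q)$ and whose vertical translations at $v_\infty$ lie in $\langle z\rangle$.

The group $P$ acts by conjugation on $\La_0$ and on $W$. Its action on $\Hom(\La_0,W)$ factors through the finite group $P/(P\cap\La_0)$. Let $\bar\pi$ be the average of $\pi$ under this action, and let $\Omega=\ker\bar\pi$. Property (b) survives the averaging. Hence $P$ normalizes $\Omega$, we have $P\cap\Omega<\langle z\rangle$, and $C=[\La:P\Omega]$ is finite. The group $\La'=\Ga\Omega$ has the required properties.
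\end{proof}

\section{Realization with linear volume and few cusps}\label{S:suff}

\subsection{The complex case}

The next theorem shows that (a) implies (b) in Theorem \ref{T:main}. That (b) implies (c) is clear.

\begin{thm}\label{T:suff}
For each Hermitian rational type there is a constant $C$ such that every AB-group $\Ga$ of that type is a maximal peripheral subgroup of a torsion free arithmetic lattice with at most $C$ cusps and covolume at most $C\deg\Ga$.
\end{thm}

\begin{proof}
We first make some choices that do not depend on $\Ga$. Take $q$ and $\pi$ from Theorem \ref{T:ret}. Let $\La_1=\La(q)\rtimes\te$, and let $P=(N\cap\La(q))\rtimes\te$ be its peripheral subgroup at $v_\infty$. With $B$ and $b$ as in Lemma \ref{L:univ}, choose an integer $m\geq1$ such that the dilation $(w,t)\mapsto(mw,m^2t)$ carries $B\times b\Z$ into $\La(q)$. Put $z=T(0,m^2)$.

Choose a multiple $q'$ of $q$ such that every $T(0,t)\in\La(q')$ lies in $\langle z^{|\te|}\rangle$, and set
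\[ \Omega=\La(q')\cap\ker\pi. \]
The three parts of Theorem \ref{T:ret} show, in turn, that $\Omega$ is normal in $\La_1$, that $\Omega\cap P<\langle z^{|\te|}\rangle$, and that $P'\Omega$ has finite index in $\La_1$ for every maximal peripheral subgroup $P'$ of $\La_1$.

Now let $\Ga$ be given. By Lemma \ref{L:univ} and the dilation, we may assume that $\Ga<P$ and that $z$ generates the vertical translations of $\Ga$. Put $\La=\Ga\Omega$. Then
\[ \La\cap P=\Ga(\Omega\cap P)=\Ga. \]

\emph{Volume.} We have $[\La_1:\La]\leq[\La_1:P\Omega]\,[P:\Ga]$, and $[P:\Ga]=[P\cap N:\Ga\cap N]$. As the center of $\Ga\cap N$ is fixed, this last index is a constant times $\deg\Ga$. In particular $\La$ is an arithmetic lattice.

\emph{Cusps.} Let $P_1,\dots,P_s$ represent the cusps of $\La_1$. The cusps of $\La$ correspond to the double cosets in the sets $\La\backslash\La_1/P_i$. Since $\La$ contains the normal subgroup $\Omega$, there are at most $\sum_i[\La_1:P_i\Omega]$ of them.

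\emph{Torsion.} Suppose that an element of $\gamma\Omega$ has finite order $j$, where $\gamma\in\Ga$ has holonomy $g\in\te$. Because $\La(q)$ is torsion free, $j$ is the order of $g$ and so divides $|\te|$. Since $\gamma^j\in\Omega\cap P$, we can write $\gamma^j=y^j$ with $y\in\langle z\rangle$. If $\eps(g)=1$, then $\gamma$ commutes with $y$, so $\gamma y^{-1}$ has finite order. If $\eps(g)=-1$, then $\gamma$ both centralizes and inverts $y^j$, so $\gamma^j=1$. In either case $\Ga$ contains an element of finite order with holonomy $g$. As $\Ga$ is torsion free, $g=1$ and $j=1$.
\end{proof}

\subsection{The real case}

\begin{proof}[Proof of Theorem \ref{T:real}]
Write $\pi_1(M)=\Ga<W_0\rtimes\te$, where $W_0$ is the rational span of the translation lattice. Fix a positive definite $\te$--invariant rational form on $W_0$. Every flat metric on $M$ is isometric to the one given by $a\Ga a^{-1}$, for some $a\in\GL(W_0\otimes\R)$ centralizing $\te$. The rational $a$ are dense among these. So it suffices to treat all Bieberbach groups $\Ga'<W_0\rtimes\te$ with a single constant.

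Let $W=W_0\otimes\Q(i)$, let $\iota$ be complex conjugation, and apply Theorem \ref{T:ret} to $\te\times\langle\iota\rangle$. The centralizer $\La_0$ of $\iota$ in $\La(q)$ is a congruence subgroup of the orthogonal group of $\Q v_\infty\oplus W_0\oplus\Q v_0$. By equivariance $\pi(\La_0)\subset W_0$.

Each cusp of $\La_0$ is $kv_\infty$ for some $k$ in the rational orthogonal group, and $\pi_k$ is injective. So each cusp group of $\La_0$ has an image of finite index in $\pi(\La_0)$. Put $\Omega=\La_0\cap\ker\pi$, and rescale $\Ga'$ so that it lies in $\La_0\rtimes\te$. As in the previous proof, $\Ga'\Omega$ is an arithmetic lattice with maximal peripheral subgroup $\Ga'$, and its number of cusps is bounded independently of $\Ga'$. It is torsion free, being an extension of $\Ga'$ by $\Omega$.
\end{proof}

\section{Necessity of the condition}

We now show that (c) implies (a). The main step is the following finiteness statement.

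\begin{prop}\label{P:finite}
For each $\delta>0$ there are finitely many lattices in $\Isom(\Hy_\C^{n+1})$ such that every arithmetic lattice with a cusp of density at least $\delta$ is conjugate into one of them.
\end{prop}

\begin{proof}
Let $\La$ be such a lattice, let $z$ be as in \S\ref{S:horo}, and let $\mathcal B$ be the $\La$--orbit of $B(z)$. Each $B\in\mathcal B$ is $B(z_B)$ for a conjugate $z_B$ of $z$. This element has a unipotent lift $1+X_B$, with $X_B\in\mathfrak g=\mathfrak{su}(n+1,1)$ determined up to sign.

By arithmeticity, a power of each lift lies in a group $\La(q)$ as in \S\ref{S:model}. So the $X_B$ are $K$--rational. The group generated by the lifts has a finite index subgroup in $\La(q)$, and hence preserves an $\mathcal O_K$--lattice. The real numbers
\begin{equation}\label{E:traces}
\tr(X_BX_{B'}),\qquad\tr(X_B[X_{B'},X_{B''}])
\end{equation}
therefore lie in $\mathcal O_K$, and so are integers.

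\emph{Claim: there are $D=D(n,\delta)$ and a point $x$ such that the $X_B$ with $d(x,B)<D$ span $\mathfrak g$.}

Let $\beta(D)$ be the volume of a ball of radius $D$, and let $a$ be the volume entropy. Then $\beta(D)=O(e^{aD})$, and replacing $B(z)$ by its $D$--neighborhood multiplies the volume \eqref{E:horo} by $e^{aD}$. By unfolding, the mean over $\Hy_\C^{n+1}/\La$ of the number of $B\in\mathcal B$ within distance $D$ is at least $\delta e^{aD}$. Choose $x$ where this number is at least $\delta e^{aD}$, and conjugate so that $x=o$.

Suppose that a linear form $l$ of norm one kills all the corresponding $X_B$. For $u$ in the sphere at infinity, let $X_u\in\mathfrak g$ be the positive unit generator of the vertical translations at $u$, and put $\Sigma(\eta)=\{u:|l(X_u)|\leq\eta\}$. The $X_u$ span $\mathfrak g$, since $\mathfrak g$ is simple. So $l(X_u)$ is a nonzero real analytic function of $u$, and the visual measure $|\Sigma(\eta)|$ tends to $0$ with $\eta$. By compactness the convergence is uniform in $l$.

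At most one of our horoballs contains $o$. Each of the others contains a unit ball whose center is within $D+1$ of $o$, on a ray from $o$ to $\Sigma(0)$. These unit balls are disjoint. For each $\eta$ there is $D_0$, independent of $l$, such that those centered farther than $D_0$ from $o$ lie in the cone over $\Sigma(\eta)$. Hence
\[ (\delta e^{aD}-1)\beta(1)\leq\beta(D_0+1)+|\Sigma(\eta)|\,\beta(D+2). \]
This fails if $\eta$ is small and then $D$ is large, both in terms of $n$ and $\delta$ only. The claim follows.

Choose a basis of $\mathfrak g$ among these $X_B$. Each corresponding $z_B$ moves $o$ less than $2D+\mu$, so the basis vectors have bounded norm. The integers \eqref{E:traces} for the basis thus take finitely many values. They determine the structure constants, and so determine the basis up to $\Aut(\mathfrak g)=\Isom(\Hy_\C^{n+1})$.

The $\Z$--span $\mathfrak l$ of all the $X_B$, for $B\in\mathcal B$, is $\La$--invariant. It lies between the $\Z$--span of the basis and the dual of that span for the trace form. So up to conjugacy there are finitely many possibilities for $\mathfrak l$. The stabilizer of $\mathfrak l$ in $\Aut(\mathfrak g)$ is discrete and contains $\La$, so it is a lattice.
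\end{proof}

\begin{proof}[Proof that {\rm(c)} implies {\rm(a)} in Theorem \ref{T:main}]
By (c) and \eqref{E:horo}, there is $\delta>0$ such that for each $M\in\mathcal F$ the group $\Ga=\pi_1(M)$ belongs to a cusp of density at least $\delta$ in an arithmetic lattice $\La$. We may assume that $\La<\La'$, where $\La'$ is one of the lattices of Proposition \ref{P:finite}.

Let $\Ga'$ be the maximal peripheral subgroup of $\La'$ containing $\Ga$. Its type $(W,\om',\te')$ lies in a finite set. Let $z$ and $z'$ generate the vertical translations of $\Ga$ and $\Ga'$, with $z=(z')^m$ and $m\geq1$. Then $\Ga$ has type $(W,\om'/m,\te)$ for some $\te<\te'$, so it is enough to bound $m$.

A Heisenberg dilation shows that $\vol(B(z')/\Ga)=m^{n+1}\vol(B(z)/\Ga)$. Since $[\Ga':\Ga]\leq[\La':\La]$, the cusp of $\La'$ has density at least $m^{n+1}\delta$. Densities are at most $1$, so $m^{n+1}\leq1/\delta$.
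\end{proof}

\section{Families of examples}\label{S:ex}

\subsection{Holonomy of exponent two}

\begin{proof}[Proof of Corollary \ref{C:nil}]
Decompose $W$ into eigenspaces $W_\chi$ for the characters $\chi\colon\te\to\{\pm1\}$. The form $\om$ pairs $W_\chi$ perfectly with $W_{\eps\chi}$ and pairs it trivially with the other eigenspaces. So the type is determined by $\te$, $\eps$ and the dimensions of the $W_\chi$. There are finitely many possibilities for each $n$.

All of them are Hermitian over $\Q(i)$. If $\eps$ is trivial, give each $W_\chi$ the standard Hermitian structure of a symplectic basis. Otherwise choose $g_0$ with $\eps(g_0)=-1$ and a basis of $\te$--eigenvectors for the fixed space of $g_0$. Let multiplication by $i$ carry it to the $\om$--dual basis of the $(-1)$--eigenspace, with the sign that makes $h$ positive. Now apply Theorem \ref{T:suff}.
\end{proof}

\subsection{Families of superlinear volume}

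Let $p\equiv3\pmod 4$ be prime. Give $W=\Q(i)^n$ the Hermitian form with matrix $2\operatorname{diag}(1,\dots,1,p)$, and let $\te$ be generated by the scalar $i$. The form $\om$ is even on $\Z[i]^n$, so $L=\Z[i]^n\times\Z$ is a subgroup of $N$. Let $\Ga_p$ be generated by $L$ and $(0,\tfrac14)i$.

An element of $\Ga_p$ with holonomy $-1$ has square $(0,t)$ with $t$ odd, and an element with holonomy $\pm i$ squares to one with holonomy $-1$. Thus $\Ga_p$ is an AB-group of degree $2^np$. It is admissible by Theorem \ref{T:suff}.

The rational type determines the Hermitian form up to conjugation, and hence determines its determinant modulo norms from $\Q(i)$. Different primes $p$ therefore give different types. By Theorem \ref{T:main}, the least volume of an arithmetic orbifold with cusp group $\Ga_p$, divided by $\deg\Ga_p$, tends to infinity with $p$.

\subsection{Nil $3$--manifolds}

Every closed nil $3$--manifold is admissible \cite[Corollary 1.6]{McR04}. Of the seven families listed in \cite[\S7]{McR04}, the first four are covered by Corollary \ref{C:nil}.

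In the other three, $\te$ is cyclic of order $4$, $3$ or $6$, and $A\cong\mathcal O_K$ with $K=\Q(i)$ or $\Q(\sqrt{-3})$. Two manifolds with the same holonomy have the same type exactly when the ratio of their degrees is a norm from $K$. So a set of such manifolds satisfies the conditions of Theorem \ref{T:main} if and only if only finitely many primes inert in $K$ occur to an odd power in their degrees.

\section{Final comment}

Several questions remain open here. We give no explicit value for the constants. We do not know whether a bound on the number of cusps alone forces condition (a) when $n\geq2$, nor whether arithmeticity can be dropped from (c) or from the obstruction in \cite[Theorem 1.2(a)]{McR04}. Finally, the method says nothing about quaternionic or octonionic lattices, for which property (T) rules out a homomorphism like $\pi$.

\end{document}
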